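\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcounter{para}[section]
\renewcommand\thepara{\thesection.\arabic{para}}
\newcommand\about[1]{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara. #1.}\ }

\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\kk{\Bbbk}
\newcommand\ft{\mathfrak t}
\newcommand\m{\mathfrak m}
\newcommand\p{\mathfrak p}
\newcommand\fv{\mathfrak v}
\newcommand\fj{\mathfrak j}
\newcommand\fc{\mathfrak c}
\newcommand\gl{\mathfrak{gl}}
\newcommand\bN{\mathbf N}
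\newcommand\pair[2]{\langle #1,#2\rangle}
\DeclareMathOperator\Ann{Ann}
\DeclareMathOperator\GK{GKdim}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\hgt{ht}
\DeclareMathOperator\ess{ess}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\re{Re}

\title[Duflo's theorem for quantized Coulomb branches]{Supports of two-sided ideals and Duflo's theorem for quantized Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two-sided ideals of quantized Coulomb branches through the rational cones contained in their Gelfand-Tsetlin supports. For arbitrary gauge group, matter and masses, we prove that the algebra has finite length as a bimodule, that every prime ideal is the annihilator of a simple Gelfand-Tsetlin module, and that Bernstein's inequality holds. We also show that the quantization with zero masses is always simple. For every good or ugly theory we then prove Duflo's theorem in its original form: each primitive ideal is the annihilator of a simple highest weight module.
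\end{abstract}

\maketitle

\section{Introduction}

In 1977 Duflo proved that every primitive ideal in the enveloping algebra of a complex semisimple Lie algebra is the annihilator of a simple highest weight module \cite{Duf}. This is the result that allows primitive ideals to be studied inside category $\mathcal O$. The quantized Coulomb branches of Braverman, Finkelberg and Nakajima \cite{BFN18} form a large family of algebras with a similar representation theory. There is one such algebra $A$ for each connected reductive group $G$, representation $\bN$ of $G$, and choice of complex parameters called masses. The family includes the central quotients of $U(\gl_n)$, truncated shifted Yangians \cite{BFN19}, and spherical cyclotomic Cherednik algebras \cite{KN}. Much is known about the simple Gelfand-Tsetlin and highest weight modules of these algebras, see \cite{Web, VV}. This leads to the question of whether such modules account for all primitive ideals, that is, whether Duflo's theorem holds for Coulomb branches.

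Positive answers were known for special families. Musson and Van den Bergh \cite{MV} treated weight modules in the case where $G$ is a torus. Ginzburg's generalization of Duflo's theorem \cite{Gin} covers rational Cherednik algebras, but it requires a commutative triangular structure.

The closest general results are due to Losev \cite{Los}, and concern positively filtered quantizations of varieties with finitely many symplectic leaves. He proved Bernstein's inequality for simple modules when the leaves have finite algebraic fundamental groups. He also proved that the regular bimodule has finite length in several cases, including quantized symplectic resolutions. Coulomb branches do have finitely many leaves \cite{Bel}. However, they often have no symplectic resolution, and their natural filtration is positive only for the theories called \emph{good} or \emph{ugly}. To our knowledge, Duflo's theorem, finite length and Bernstein's inequality were all open for general $(G,\bN)$. We prove the three of them here.

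Our method comes from the work of Futorny, Grantcharov, Ramirez and Zadunaisky on $\gl_n$ \cite{FGRZ}. They record the integral inequalities satisfied by a tableau, and show that one can move between tableaux with nonzero coefficients as long as these inequalities persist. Supports are therefore unions of rational cones, and a cone of maximal rank singles out a distinguished simple module. We apply this idea to two-sided ideals.

The algebra $A$ contains the Gelfand-Tsetlin subalgebra $\Gamma=\CC[\ft]^W$, where $\ft$ is a Cartan subalgebra and $W$ is the Weyl group of $G$. The \emph{support} $V(I)\subset\ft$ of an ideal $I$ is the zero set of $I\cap\Gamma$. Each point of $V(I)$ is the vertex of a cone of lattice points contained in $V(I)$. We show that the largest rank of these cones determines the growth of $A/I$, and that a simple module over a prime quotient is faithful as soon as its support contains a cone of that rank. This gives our first main result.

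\begin{Theorem}\label{T:main}
Let $A$ be a quantized Coulomb branch, with arbitrary $G$, $\bN$ and masses.
\begin{itemize}
\item[(i)] $A$ has finite length as a bimodule over itself, and has finitely many prime ideals.
\item[(ii)] Every ideal of $A$ is the annihilator of a Gelfand-Tsetlin module. Every prime ideal is the annihilator of a simple Gelfand-Tsetlin module.
\item[(iii)] $\GK A/I=2\dim V(I)$ for every proper ideal $I$. Every nonzero finitely generated $A$-module $M$ satisfies Bernstein's inequality
\[
2\GK M\geq \GK (A/\Ann M).
\]
\item[(iv)] If every mass $m$ satisfies $|\re m|<\frac12$, then $A$ is simple.
\end{itemize}
\end{Theorem}

Part (iv) is a counterpart, for Coulomb branches, of the maximality of unipotent ideals studied in \cite{LMM}.

In Section \ref{S:hw} we turn to highest weight modules. A character $\chi$ of $G$ defines a grading $A=\bigoplus_{n\in\ZZ}A_n$ and an action of $\CC^\times$ on the Coulomb branch. A \emph{highest weight module} is a module generated by a vector killed by $A_{>0}$. Combining Theorem \ref{T:main} with reduction modulo $p$, we obtain our second main result.

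\begin{Theorem}\label{T:duflo}
Suppose that $(G,\bN)$ is good or ugly. Let the masses and $\chi$ be arbitrary.
\begin{itemize}
\item[(i)] Every primitive ideal of $A$ is the annihilator of a simple highest weight module.
\item[(ii)] If $\chi$ has a single fixed point on the Coulomb branch, then every primitive ideal is the annihilator of a simple module in category $\mathcal O$, and this module is Gelfand-Tsetlin.
\end{itemize}
\end{Theorem}

Some of our tools are known. The flag algebra of \S\ref{ss:flag}, and the constancy of Gelfand-Tsetlin multiplicities on chambers for general Coulomb branches, are due to Webster \cite{Web}. The separation argument of \S\ref{ss:flag} goes back to \cite{DFO, FO}. Zariski closures of chambers were used for tori in \cite{MV}. We claim no novelty for Sections \ref{S:comb} and \ref{S:back}, where we prove these facts in the form we need. The paper closes with an example showing that the hypothesis of Theorem \ref{T:duflo} cannot be removed.

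\section{Preliminaries on the combinatorics of chambers}\label{S:comb}

\about{Notation}
Let $G$ be a connected complex reductive group with maximal torus $T$, Weyl group $W$ and coweight lattice $X$. Put $\ft=X\otimes\CC$, $S=\CC[\ft]$, $K=\CC(\ft)$ and $\Gamma=S^W$. We denote by $\m_x\subset S$ the maximal ideal of $x\in\ft$. Fix positive roots and a $W$-invariant Euclidean norm on $X\otimes\RR$, and set $\hgt(\mu)=\sum_{\alpha>0}|\pair\alpha\mu|$.

For dominant $\lambda$ we write $\mu\prec\lambda$ if the dominant conjugate of $\mu$ is strictly smaller than $\lambda$ in the dominance order. This implies $|\mu|<|\lambda|$ and $\hgt(\mu)<\hgt(\lambda)$. The degree of a rational function is the degree of its numerator minus that of its denominator. Ideals of noncommutative rings are two-sided.

Fix a finite-dimensional representation $\bN$ of $G$, a decomposition of $\bN$ into irreducibles, and a complex \emph{mass} for each summand. Let $\ell_1,\dots,\ell_s$ be the weights of $\bN$ with multiplicity, and let $m_j$ be the mass of the summand to which $\ell_j$ belongs. We will work with the affine functions
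\[
\xi_j=\ell_j+m_j-\tfrac12\in S.
\]

\about{Chambers and cones}
For $x\in\ft$ put
\[
\Omega^+(x)=\{j\mid \xi_j(x)\in\ZZ_{\geq0}\},\qquad \Omega^-(x)=\{j\mid \xi_j(x)\in\ZZ_{<0}\}.
\]

\begin{Definition}
The \emph{chamber} and the \emph{cone} of $x$ are
\begin{align*}
C(x)&=\{y\in x+X\mid \Omega^+(y)=\Omega^+(x)\},\\
\Lambda(x)&=\{\nu\in X\mid \pm\pair{\ell_j}\nu\geq0 \text{ for all } j\in\Omega^\pm(x)\}.
\end{align*}
The \emph{rank} $\rk x$ is the dimension of the linear span of $\Lambda(x)$.
\end{Definition}

Each coset of $X$ is a finite union of chambers, and $x+\Lambda(x)\subset C(x)$.

\begin{Example}
Let $G=\CC^\times$, $\xi_1=x$ and $\xi_2=x-n-1$ with $n\in\ZZ_{\geq 0}$. The chambers in $\ZZ$ are $\{x<0\}$, $\{0\leq x\leq n\}$ and $\{x>n\}$, of ranks $1$, $0$ and $1$. For the quiver that gives $U(\gl_n)$, the $\xi_j$ may be taken to be the differences of entries in adjacent rows of a tableau. Then $\Omega^\pm$ are the edge sets of the graphs with the same names in \cite{FGRZ}.
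\end{Example}

\begin{Lemma}\label{L:closures}
The Zariski closure of $C(x)$ is a finite union of translates of the span of $\Lambda(x)$. Only finitely many subsets of $\ft$ are closures of chambers.
\end{Lemma}
\begin{proof}
The set $C(x)-x$ consists of the lattice points of a rational polyhedron, and $\Lambda(x)$ consists of the lattice points of its recession cone. By Gordan's lemma, $C(x)$ is a finite union of translates of $\Lambda(x)$. A submonoid of $X$ is Zariski dense in its span, which gives the first claim.

Put $J=\Omega^+(x)\cup\Omega^-(x)$ and $E=\bigcap_{j\in J}\ker\ell_j$. The set $C(x)$ is stable under $X\cap E$, so it has the same closure as $C(x)+E$. The latter set depends only on $J$, $\Omega^+(x)$ and the class of $x$ modulo $X+E$. The points at which all $\xi_j$ with $j\in J$ are integers form finitely many such classes.
\end{proof}

\section{Background on quantized Coulomb branches}\label{S:back}

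\about{The algebra $A$}\label{ss:A}
The group $\widehat W=X\rtimes W$ acts on $\ft$ by affine maps. We write $u^\nu\in K\rtimes\widehat W$ for translation by $\nu$, so that $fu^\nu=u^\nu f(\,\cdot+\nu)$. For $\nu\in X$ and dominant $\lambda$ put
\[
r^\nu=u^\nu\prod_{j}\ \prod_{0\leq k<-\pair{\ell_j}\nu}(\xi_j-k),\qquad
\bar r^\lambda=\Big(\prod_{\alpha>0}\ \prod_{0\leq k<\pair\alpha\lambda}(\alpha-k)\Big)^{-1}r^\lambda .
\]

Let $A$ be the quantized Coulomb branch of $(G,\bN)$ at the given masses. The parameter $\hbar$ is specialized to $\pm1$, with the sign that matches our convention for $u^\nu$. We identify $A$ with its image under the abelianization map, and use the following facts from \cite[\S\S4--6]{BFN18}.
\begin{itemize}
\item[(A1)] $A$ is a finitely generated Noetherian subalgebra of $(K\rtimes X)^W$ containing $\Gamma$. In particular $A$ is a domain.
\item[(A2)] $r^\nu\in SA$ for all $\nu\in X$.
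\item[(A3)] $A$ is spanned by elements $a_{\lambda,f}$, where $\lambda$ is dominant and $f\in S^{W_\lambda}$. They are linear in $f$ and have the form
\[
a_{\lambda,f}=\sum_{w\in W/W_\lambda}w(f\bar r^\lambda)+\sum_{\mu\prec\lambda}c_\mu u^\mu .
\]
The degree of each $c_\mu\in K$ is at most that of the coefficient of $u^\lambda$.
\end{itemize}
In (A2), $SA=S\otimes_\Gamma A$ is the $T$-equivariant homology of the variety of triples, and $r^\nu$ is the class of the fiber over the point $\nu$ of the affine Grassmannian. Property (A3) expresses the filtration by Schubert varieties. The degree bound holds because the lifts can be chosen homogeneous before $\hbar$ and the masses are specialized.

It follows from (A3) that if $\lambda$ is maximal among the dominant coweights occurring in $a\in A$, then the $u^\lambda$-term of $a$ lies in $S^{W_\lambda}\bar r^\lambda$.

\about{The flag algebra}\label{ss:flag}
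Let $K\rtimes\widehat W$ act on $K\rtimes X$, with $K\rtimes X$ acting by left multiplication and $W$ by conjugation. Choose a basis $(s_i)$ of $S$ over $\Gamma$. By Galois descent, $(s_i)$ is a basis of $K\rtimes X$ as a right $(K\rtimes X)^W$-module, and $K\rtimes\widehat W$ is the endomorphism ring of this module. Hence
\[
F=\{a\in K\rtimes\widehat W\mid a(SA)\subset SA\}\cong\operatorname{Mat}_{|W|}(A).
\]
The algebra $F$ contains $S$ and $W$. It contains every $r^\nu$, since $r^\nu SA=Sr^\nu A\subset SA$ by (A2).

The Morita equivalence $M\mapsto S\otimes_\Gamma M$ preserves Gelfand-Kirillov dimension and local finiteness over $\Gamma$. It identifies ideals of $A$ with ideals of $F$, compatibly with annihilators, and we use the same letter for both. Elements of $\Gamma$ correspond to scalar matrices, so $I\cap\Gamma$ is the same in $A$ and in $F$. We pass freely between the two algebras.

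The elements of $F$ involving only a fixed finite subset of $\widehat W$ form a finitely generated left $S$-module. Indeed, $a\mapsto(a(s_i))_i$ embeds them into a sum of copies of $\sum_{|\lambda|\leq n,\,f}Sa_{\lambda,f}$ for some $n$, and this module is finitely generated by (A3). Their coefficients thus have a common denominator, so they also form a finitely generated right $S$-module. This applies in particular to
\[
F_{y,x}=F\cap\bigoplus_{g\in\widehat W,\ gx=y}Kg\qquad(x,y\in\ft).
\]

Let $S\otimes S=\CC[\ft\times\ft]$ act on $F$ by $(f\otimes f')\circ a=faf'$. On $Kg$ it acts through restriction to the graph $\{(gz,z)\mid z\in\ft\}$. By choosing a function that vanishes on the relevant graphs not passing through $(y,x)$, we obtain the following \emph{separation property}.
\begin{itemize}
\item[$(*)$] Given $x,y\in\ft$ and finitely many $a_i\in F$, there is $\theta\in S\otimes S$ with $\theta(y,x)=1$ and $\theta\circ a_i\in F_{y,x}$ for all $i$.
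\end{itemize}

\about{Gelfand-Tsetlin modules}
A \emph{Gelfand-Tsetlin module} is a finitely generated module on which $\Gamma$ acts locally finitely. For an $F$-module $M$, let $M[x]$ be the space of vectors killed by a power of $\m_x$. The next lemma is the analogue of the lemma in \cite[\S4]{FGRZ} that compares tableaux through their graphs $\Omega^+$.

\begin{Lemma}\label{L:chamber}
The element $b_\nu=r^{-\nu}r^\nu\in S$ is a product of factors $\xi_j-k$ with $k\in\ZZ$ and $\pair{\ell_j}\nu\neq0$. If $x+\nu\in C(x)$, then $b_\nu(x)\neq0$, and $r^\nu\colon M[x]\to M[x+\nu]$ is bijective for every $F$-module $M$.
\end{Lemma}
\begin{proof}
Write $r^\nu=u^\nu e_\nu$ with $e_\nu\in S$. Then $b_\nu=e_{-\nu}(\,\cdot+\nu)\,e_\nu$, and $e_\nu(x)\neq0$ exactly when $\Omega^+(x)\subset\Omega^+(x+\nu)$. So if $x+\nu\in C(x)$, then $b_\nu$ is invertible on $M[x]$ and $b_{-\nu}$ is invertible on $M[x+\nu]$.
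\end{proof}

\begin{Proposition}\label{P:gt}
Let $M$ be an $F$-module generated by finitely many vectors $v_i\in M[x_i]$. Then $M$ is the direct sum of the spaces $M[y]$ with $y\in\bigcup_i\widehat Wx_i$. These spaces are finite-dimensional, and $M$ has finite length. The same holds for $F\otimes\kk$, where $\kk\supset\CC$ is any algebraically closed field.
\end{Proposition}
\begin{proof}
Let $a\in F$ and $v\in M[x]$. The map $\theta\mapsto(\theta\circ a)v$ factors through a finite-dimensional quotient ring of $S\otimes S$, supported at the points $(gx,x)$ with $g$ occurring in $a$. This gives the first claim.

The function $\theta$ provided by $(*)$ is invertible in the local factor of that ring at $(y,x)$. Hence the component of $av$ in $M[y]$ lies in $F_{y,x}v$. Therefore $M[y]=\sum_iF_{y,x_i}v_i$, which is finite-dimensional.

The set $\bigcup_i\widehat Wx_i$ is a finite union of chambers. Choose one point $y$ in each. By Lemma \ref{L:chamber}, the additive function $M'\mapsto\sum_y\dim M'[y]$ is positive on nonzero subquotients of $M$, so $M$ has finite length. The argument is unchanged over $\kk$.
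\end{proof}

\section{Supports of two-sided ideals}

\about{The support and the essential support}
Let $I$ be a proper ideal, and recall that $V(I)\subset\ft$ is the zero set of $I\cap\Gamma$. It is nonempty. It is also the zero set of $I\cap S$ computed in $F$, because that ideal of $S$ is $W$-stable.

\begin{Definition}
We put $d(I)=\dim V(I)$. The \emph{essential support} of $I$ is
\[
\ess(I)=\{x\in V(I)\mid\rk x=d(I)\}.
\]
\end{Definition}

\begin{Proposition}\label{P:support}
Let $I$ be a proper ideal.
\begin{itemize}
\item[(a)] $V(I)$ is a finite union of closures of chambers. Hence its irreducible components are translates of rational subspaces, $d(I)=\max_{x\in V(I)}\rk x$, and only finitely many sets occur as $V(I)$.
\item[(b)] For every $x\in V(I)$ there is a simple Gelfand-Tsetlin $F$-module $L$ with $IL=0$ and $L[x]\neq0$.
\item[(c)] $I$ is the intersection of the annihilators of the Gelfand-Tsetlin modules $F/(I+F\m_x^n)$, for $x\in\ft$ and $n\geq1$.
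\end{itemize}
\end{Proposition}
\begin{proof}
(a) If $f\in I\cap S$, then $r^{-\nu}fr^\nu=b_\nu f(\,\cdot+\nu)$ lies in $I\cap S$. By Lemma \ref{L:chamber}, $x\in V(I)$ therefore implies $C(x)\subset V(I)$. Now apply Lemma \ref{L:closures}.

(b) Suppose that $1=a+\sum a_if_i$ with $a\in I$, $a_i\in F$ and $f_i\in\m_x$. Apply $(*)$ to $a$ and the $a_i$, with $y=x$. Since $\theta\circ1\in1+\m_x$, we get $1\in(I\cap F_{x,x})+F_{x,x}\m_x$. As $F_{x,x}$ is a subalgebra, the finitely generated right $S$-module $F_{x,x}/(I\cap F_{x,x})$ equals its product with $\m_x$. By Nakayama's lemma it is killed by some $f\in1+\m_x$. Then $f\in I$, which contradicts $x\in V(I)$. So $F/(I+F\m_x)$ is nonzero, and any of its simple quotients will do.

(c) Let $a$ lie in the intersection, and fix $x,y\in\ft$. Choose $\theta$ as in $(*)$, so that $a'=\theta\circ a\in F_{y,x}$. For each $n$ we have $a'\in I+F\m_x^n$. A second application of $(*)$ gives $\theta_n$ with $\theta_n(y,x)=1$ and
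\[
\theta_n\circ a'\in(I\cap F_{y,x})+F_{y,x}\m_x^n .
\]
By Krull's intersection theorem, $a'$ vanishes in the localization at $(y,x)$ of the finitely generated $S\otimes S$-module $F_{y,x}/(I\cap F_{y,x})$. Thus the class of $a$ in $F/I$ vanishes at every maximal ideal of $S\otimes S$, and $a\in I$.
\end{proof}

\about{A uniform bound on nilpotency}
The following lemma will be used both for Bernstein's inequality and for the descending chain condition on ideals.

\begin{Lemma}\label{L:uniform}
Let $V\subset\ft$ be closed, with ideal $\fv\subset S$. There is an integer $q$ with the following property. If $M$ is a left or right $F$-module in which every vector is killed by some power of $\fv$, then $\fv^q$ kills $M$.
\end{Lemma}
\begin{proof}
Fix $x\in\ft$. Let $\mathfrak b\subset S$ be the ideal generated by the $b_\nu$ with $x+\nu\notin V$, and choose a finite set $\Sigma$ of such $\nu$ that suffices to generate it. By Lemma \ref{L:chamber}, the components of the zero set of $\mathfrak b$ are translates of rational subspaces.

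Let $x+E$ be a component through $x$, and let $\nu\in X\cap E$. Every factor of $b_\nu$ is nonconstant on $x+E$. Hence $b_\nu\notin\mathfrak b$, and so $x+\nu\in V$. Taking the closure gives $x+E\subset V$.

Choose $g\in S$ with $g(x)\neq0$ that vanishes on the components not passing through $x$, and on $V-\nu$ for all $\nu\in\Sigma$. By the Nullstellensatz, $(g\fv)^q\subset\mathfrak b$ for some $q$. Neither $g$ nor $q$ depends on $M$.

Let $M$ be a left module, $v\in M$ and $\nu\in\Sigma$. Since $g(\,\cdot-\nu)\in\fv$, for large $n$ we have
\[
b_\nu g^nv=r^{-\nu}g(\,\cdot-\nu)^nr^\nu v=0.
\]
For a right module we have $vg^nb_\nu=vr^{-\nu}g(\,\cdot-\nu)^nr^\nu=0$ in the same way. So $\mathfrak b$, and hence $\fv^q$, kills the $S$-module $M[g^{-1}]$. Finitely many of the open sets $\{g\neq0\}$ cover $\ft$, and we take the largest of the corresponding $q$.
\end{proof}

\about{Growth of quotients and of modules}
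We now compute Gelfand-Kirillov dimensions from the ranks of cones.

\begin{Theorem}\label{T:growth}
For every proper ideal $I$ we have $\GK A/I=2d(I)$.
\end{Theorem}
\begin{proof}
Put $d=d(I)$ and $V=V(I)$.

\emph{Lower bound.} Take $x\in\ess(I)$ and a module $L$ as in Proposition \ref{P:support}(b). Choose linearly independent $\nu_1,\dots,\nu_d\in\Lambda(x)$, and affine functions $y_1,\dots,y_d$ with $y_i(x+\sum_k n_k\nu_k)=n_i$. For $\mathbf a\in\ZZ_{\geq0}^d$ put
\begin{equation}\label{E:monomial}
r_{\mathbf a}=(r^{\nu_1})^{a_1}\cdots(r^{\nu_d})^{a_d}.
\end{equation}
Suppose that a finite sum $\sum r_{\mathbf a}f_{\mathbf a}(y_1,\dots,y_d)$ lies in $I$. For $\mathbf n\in\ZZ_{\geq0}^d$, the space $L[x+\sum n_k\nu_k]$ is nonzero by Lemma \ref{L:chamber}. Apply the sum to an $S$-eigenvector in this space. The $r_{\mathbf a}$ send it to nonzero vectors of distinct weights, so $f_{\mathbf a}(\mathbf n)=0$. Hence all $f_{\mathbf a}$ vanish, and $\GK F/I\geq2d$.

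\emph{Upper bound.} Let $\gamma_1,\dots,\gamma_h$ generate $I\cap\Gamma$. Let $\fc_\lambda\subset S$ be the ideal generated by the $\gamma_i$ and the $\gamma_i(\,\cdot-\lambda)$. Its zero set is $V_\lambda=V\cap(V+\lambda)$.

The degrees of these generators do not depend on $\lambda$. By the degree bounds for Gr\"obner bases and ideal membership \cite{Dub, Her}, the $\fc_\lambda$ have finitely many initial ideals for a fixed degree-compatible order, and their Gr\"obner bases are combinations of bounded degree of the generators. So there is an integer $\kappa>0$, independent of $\lambda$, such that:
\begin{enumerate}
\item each $f\in\fc_\lambda$ is a sum of multiples of the generators, each of degree at most $\deg f+\kappa$;
\item the image of $S_{\leq n}$ in $S/\fc_\lambda$ has dimension at most $\kappa(n+1)^{\dim V_\lambda}$, and is zero if $V_\lambda=\emptyset$.
\end{enumerate}

Let $A(n)$ be the space of those $a\in A$ all of whose terms $cu^\mu$ satisfy $|\mu|\leq n$ and $\deg c+\kappa\hgt(\mu)\leq n$. These spaces form an exhaustive algebra filtration. It is enough to show that the image of $A(n)$ in $A/I$ has dimension $O(n^{2d})$.

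Refine the dominance order to a total order, and filter $A(n)$ by the largest dominant coweight that occurs. Let $a\in A(n)$ have largest coweight $\lambda$. Its $u^\lambda$-term is $cu^\lambda=f\bar r^\lambda$, where $f\in S^{W_\lambda}$ and $\deg f\leq n+\hgt(\lambda)=O(n)$.

Suppose that $f\in\fc_\lambda$. Write $f=\sum\gamma_if_i+\sum\gamma_i(\,\cdot-\lambda)f_i'$ as in (1). After averaging we may assume that $f_i,f_i'\in S^{W_\lambda}$. The element
\[
a'=\sum\gamma_i\,a_{\lambda,f_i}+\sum a_{\lambda,f_i'}\,\gamma_i\in I
\]
has the same terms as $a$ on the orbit $W\lambda$. By (A3), its other terms have $\mu\prec\lambda$ and degree at most $\deg c+\kappa$. So $a'\in A(n)$, and $a-a'$ lies in an earlier step of the filtration.

Together with (2), this bounds the dimension of the image of $A(n)$ by a constant multiple of
\[
\sum_{|\lambda|\leq n,\ V_\lambda\neq\emptyset}n^{\dim V_\lambda}.
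\]
Let $Y,Y'$ be components of $V$, with directions $E,E'$. If $Y\cap(Y'+\lambda)$ is nonempty, then it has dimension $\dim(E\cap E')$, and $\lambda$ lies in a fixed coset of $E+E'$. There are $O(n^{\dim(E+E')})$ such $\lambda$ with $|\lambda|\leq n$. So the pair $(Y,Y')$ contributes $O(n^{\dim E+\dim E'})$, which is $O(n^{2d})$.
\end{proof}

\begin{Theorem}\label{T:bernstein}
Every nonzero finitely generated $F$-module $M$ satisfies $\GK M\geq d(\Ann M)$.
\end{Theorem}
\begin{proof}
Among the points at which the localization of the $S$-module $M$ is nonzero, choose $x$ of maximal rank $e$. All these points lie in the union $V$ of the closures of the chambers of rank at most $e$. By Lemma \ref{L:closures}, $V$ is closed of dimension at most $e$. By Lemma \ref{L:uniform}, a power of its ideal kills $M$, so $d(\Ann M)\leq e$. It remains to show that $\GK M\geq e$.

Choose $v\in M$ whose annihilator in $S$ is a prime $\p\subset\m_x$, and let $Y$ be the zero set of $\p$. The group $X_Y=\{\nu\in X\mid Y+\nu=Y\}$ has rank at most $\dim Y$. So we can choose $\nu_1,\dots,\nu_k\in\Lambda(x)$ that are linearly independent modulo the span of $X_Y$, with $k\geq e-\dim Y$.

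Define $r_{\mathbf a}$ for $\mathbf a\in\ZZ_{\geq0}^k$ as in \eqref{E:monomial}. Applying the operators $r^{-\nu_i}$ to $r_{\mathbf a}v$ in the reverse order gives $bv$, where $b\in S$ and $b(x)\neq0$ by Lemma \ref{L:chamber}. In particular $b\notin\p$. Hence the annihilator of $r_{\mathbf a}v$ in $S$ is exactly the ideal of $Y+\sum a_i\nu_i$.

These primes are distinct and have the same dimension, so the sum of the $S$-modules $Sr_{\mathbf a}v$ is direct. Each of them has growth $\dim Y$. Therefore $\GK M\geq k+\dim Y\geq e$.
\end{proof}

Theorems \ref{T:growth} and \ref{T:bernstein} prove Theorem \ref{T:main}(iii).

\section{Finite length and a proof of Duflo's theorem for Gelfand-Tsetlin modules}

\about{The regular bimodule}
Localizing a bimodule on one side, at a generic point of its support, produces a Gelfand-Tsetlin module over a larger field. This reduces the next statement to Proposition \ref{P:gt}.

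\begin{Theorem}\label{T:length}
The algebra $A$ has finite length as a bimodule over itself.
\end{Theorem}
\begin{proof}
Since $F$ is Noetherian, we only need to rule out an infinite chain of ideals $I_1\supsetneq I_2\supsetneq\cdots$ in $F$. Let $Q_k$ be the right annihilator of $I_k/I_{k+1}$. By Proposition \ref{P:support}(a), there are finitely many sets among the $V(Q_k)$. After dropping an initial segment of the chain, we may assume that each of them occurs infinitely often.

Let $V$ be their union, with ideal $\fv$, and let $Y$ be an irreducible component of $V$, with ideal $\p$. Each $I_1/I_k$ is killed on the right by some power of $\fv$. By Lemma \ref{L:uniform}, a single power $\fv^q$ kills all of them. Hence $\fv^q$ kills $B=I_1/\bigcap_kI_k$ on the right.

Consider the left $F$-module $B_\p=B\otimes_SS_\p$. Since $Y$ is an affine subspace, $S_\p$ contains a copy of its residue field $\CC(Y)$. The ring $S_\p$ acts on $B_\p$ through $S_\p/\p^qS_\p$, which is finite-dimensional over this field. As $B$ is a finitely generated left $F$-module, $B_\p$ is finitely generated over $F\otimes\CC(Y)$.

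For each $b\in B$ the bimodule $SbS$ is finitely generated on the right, by \S\ref{ss:flag}. So the left action of $S$ on $B_\p$ is locally finite over $\CC(Y)$. Proposition \ref{P:gt}, applied over an algebraic closure of $\CC(Y)$, shows that $B_\p$ has finite length over $F\otimes\CC(Y)$.

Localization is exact, so $(I_k/I_{k+1})_\p=0$ for all large $k$. For such $k$, some $f\in S\setminus\p$ kills on the right a finite set of left generators of $I_k/I_{k+1}$. Then $f\in Q_k$, so $Y\not\subset V(Q_k)$. But $Y\subset V(Q_k)$ for infinitely many $k$, a contradiction.
\end{proof}

\begin{Corollary}\label{C:socle}
For every prime ideal $P$, the ring $A/P$ has a smallest nonzero ideal, and this ideal is idempotent. There are finitely many prime ideals.
\end{Corollary}
\begin{proof}
A minimal nonzero ideal exists by Theorem \ref{T:length}. Products of nonzero ideals of $A/P$ are nonzero, so it is idempotent and lies in every nonzero ideal. It is a composition factor of the bimodule $A$, and its left annihilator is $P$. The last claim now follows from the Jordan-H\"older theorem.
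\end{proof}

\about{Faithful modules}
A nonzero ideal of a prime Noetherian algebra contains a regular element, so factoring it out lowers the Gelfand-Kirillov dimension \cite[Proposition 3.15]{KL}. By Theorem \ref{T:growth}, for a prime ideal $P$ and a proper ideal $I$,
\begin{equation}\label{E:drop}
P\subsetneq I\quad\Longrightarrow\quad d(I)<d(P).
\end{equation}

\begin{Theorem}\label{T:gt-duflo}
Let $P$ be a prime ideal and let $x\in\ess(P)$. There is a simple Gelfand-Tsetlin module $L$ with $PL=0$ and $L[x]\neq0$, and every such module has annihilator $P$.
\end{Theorem}
\begin{proof}
The module exists by Proposition \ref{P:support}(b). Since $x\in V(\Ann L)$, Proposition \ref{P:support}(a) gives $d(\Ann L)\geq\rk x=d(P)$. By \eqref{E:drop}, $\Ann L=P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Parts (i) and (iii) have been proved. By Theorem \ref{T:length}, the intersection in Proposition \ref{P:support}(c) reduces to a finite one. So every ideal is the annihilator of a finite direct sum of Gelfand-Tsetlin modules. Together with Theorem \ref{T:gt-duflo}, this proves (ii).

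For (iv), let $x\in\ft$, and let $\re x\in X\otimes\RR$ be its real part. For $j\in\Omega^\pm(x)$ we have
\[
\pair{\ell_j}{\re x}=\xi_j(x)+\tfrac12-\re m_j .
\]
This number is positive for $j\in\Omega^+(x)$ and negative for $j\in\Omega^-(x)$. Thus $\re x$ satisfies strictly all the inequalities that define $\Lambda(x)$, and $\rk x=\dim\ft$. Every proper ideal $I$ therefore has $d(I)=\dim\ft$. Applying \eqref{E:drop} with $P=0$ gives $I=0$.
\end{proof}

\section{Realization of primitive ideals by highest weight modules}\label{S:hw}

Throughout this section $(G,\bN)$ is good or ugly, which means that
\[
\sum_j|\pair{\ell_j}\lambda|>2\hgt(\lambda)\qquad\text{for all } \lambda\in X\setminus\{0\}.
\]
We fix a character $\chi$ of $G$ and regard it as a linear function in $\Gamma$. Then $A_n$ is the $n$-eigenspace of $[\chi,-]$, so every ideal of $A$ is graded.

As in the classical theory \cite{Jos}, we will obtain a highest weight module by tensoring a bimodule with a Verma module. The difficulty is to show that the result is nonzero, and we do this in positive characteristic.

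\about{Cones and Poisson ideals}
Filter $A$ by giving $cu^\mu$ the degree $2\deg c+\sum_j\pair{\ell_j}\mu$. The associated graded algebra is the coordinate ring $\mathcal A\subset K[X]^W$ of the Coulomb branch \cite{BFN18}. It is finitely generated. By our hypothesis it is nonnegatively graded, with only the constants in degree zero. The Poisson bracket has degree $-2$, and is determined by $\{f,u^\nu\}=(\partial_\nu f)u^\nu$ and $\{f,f'\}=\{u^\nu,u^{\nu'}\}=0$.

Property (A3) holds for $\mathcal A$, with $\bar r^\lambda$ replaced by
\[
z^\lambda=\prod_j\ell_j^{\max(-\pair{\ell_j}\lambda,0)}\prod_{\alpha>0}\alpha^{-\pair\alpha\lambda}\;u^\lambda .
\]
The next lemma is the classical counterpart of the upper bound in Theorem \ref{T:growth}.

\begin{Lemma}\label{L:poisson}
Let $\fj\subset\mathcal A$ be a proper homogeneous Poisson ideal. Suppose that the zero set of $\fj\cap\Gamma$ lies in a finite union $E$ of linear subspaces of dimension at most $d$. Then $\dim\mathcal A/\fj\leq2d$.
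\end{Lemma}
\begin{proof}
Order $X$ by a real linear form that is injective on $X$ and positive on the simple coroots. By (A3), the leading terms of the elements of $\mathcal A$ span the algebra $D=\bigoplus_\lambda S^{W_\lambda}z^\lambda$, where $\lambda$ runs over the dominant coweights. The leading terms of the elements of $\fj$ span a Poisson ideal $\fj'\subset D$ containing $\fj\cap\Gamma$. The algebras $\mathcal A/\fj$ and $D/\fj'$ have the same Hilbert series.

Put $\widetilde D=SD=\bigoplus_\lambda Sz^\lambda$. The hyperplanes $\ell_j=0$ cut the dominant chamber into finitely many rational cones, and on each of them $z^\lambda z^\mu=z^{\lambda+\mu}$. So $\widetilde D$ is finitely generated. It is finite over $D$, so $D$ is finitely generated by the Artin-Tate lemma. Hence
\[
\dim\mathcal A/\fj=\dim D/\fj'=\dim\widetilde D/\fj'\widetilde D.
\]

Let $\mathfrak q$ be a minimal prime over $\fj'\widetilde D$. It is $X$-graded. Let $Y$ be the zero set of $\mathfrak q\cap S$, and let $\Lambda$ be the monoid $\{\lambda\mid z^\lambda\notin\mathfrak q\}$. Then $\widetilde D/\mathfrak q=\bigoplus_{\lambda\in\Lambda}\CC[Y]z^\lambda$ has dimension $\dim Y+\dim\CC\Lambda$.

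Let $\gamma\in\fj\cap\Gamma$ and $\lambda\in\Lambda$. Taking $k$ brackets of $\gamma$ with $z^\lambda$ gives $(\partial_\lambda^k\gamma)(z^\lambda)^k\in\fj'$. So $\partial_\lambda^k\gamma$ vanishes on $Y$ for all $k\geq0$, and $Y+\Lambda\subset E$ by Taylor's formula. The irreducible set $Y+\CC\Lambda$ therefore lies in one of the subspaces that make up $E$. That subspace contains both $Y$ and $\CC\Lambda$, so $\dim\widetilde D/\mathfrak q\leq2d$.
\end{proof}

\about{Reduction modulo $p$}\label{ss:modp}
Fix a sufficiently divisible multiple $n_0$ of $2|W|$. The construction of \cite{BFN18} works with coefficients in $\ZZ[1/n_0]$. For any $\ZZ[1/n_0]$-algebra $R$ and masses in $R$, it gives algebras
\[
A_R\subset R[\ft][(\alpha+k)^{-1}]\rtimes X,\qquad \mathcal A_R\subset R[\ft][\alpha^{-1}][X],
\]
where $\alpha$ runs over the roots and $k$ over $\ZZ$. Property (A3) holds over $R$. Consequently both algebras are free over $R$ and commute with base change, and $\gr A_R=\mathcal A_R$ is a finitely generated $R$-algebra.

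We use the following theorem of Lonergan \cite[Theorem 1.1 and \S3.15]{Lon}; see also \cite{Web2}. \emph{Let $p\nmid n_0$ and let the masses lie in $\FF_p$. The substitution
\[
\sigma(\ell)=\ell^p-\ell\quad(\ell\text{ an integral weight}),\qquad\sigma(u^\nu)=u^{p\nu}
\]
defines an algebra map $\sigma$ from $\mathcal A_{\FF_p}$ to the center of $A_{\FF_p}$.}

The version with masses is obtained by applying the theorem to the product of $G$ with the torus that scales the summands of $\bN$. A mass variable $m$ is sent to $m^p-m$, which vanishes on $\FF_p$.

For homogeneous $a$, the symbol of $\sigma(a)$ is $a^p$. So $A_{\FF_p}$ is a finite module over $\mathcal A_{\FF_p}$. The map $\sigma$ also multiplies $\chi$-degrees by $p$. The next lemma uses the description of the Poisson bracket by lifting modulo $p^2$, as in \cite{BK}.

\begin{Lemma}\label{L:lift}
Let $P'\subset A_{\ZZ/p^2}$ be an ideal whose quotient is free over $\ZZ/p^2$, and let $\bar P$ be its image in $A_{\FF_p}$. Then $\sigma^{-1}(\bar P)$ is a Poisson ideal of $\mathcal A_{\FF_p}$.
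\end{Lemma}
\begin{proof}
Let $c_1,c_2$ be central elements of $\FF_p[\ft][(\alpha+k)^{-1}]\rtimes X$, with lifts $\tilde c_1,\tilde c_2$ modulo $p^2$. The class of $p^{-1}[\tilde c_1,\tilde c_2]$ modulo $p$ does not depend on the lifts, and is a derivation in each argument. We have
\[
[\ell^p-\ell,\,u^{p\nu}]\equiv-p\pair\ell\nu u^{p\nu}\pmod{p^2}.
\]
So for $c_i=\sigma(a_i)$ this class equals $-\sigma(\{a_1,a_2\})$. If $c_1\in\bar P$, choose $\tilde c_1\in P'$ and $\tilde c_2\in A_{\ZZ/p^2}$. Their commutator lies in $P'\cap pA_{\ZZ/p^2}=pP'$, so $\sigma(\{a_1,a_2\})\in\bar P$.
\end{proof}

\about{The highest weight module of a prime ideal}
We can now prove the nonvanishing statement.

\begin{Proposition}\label{P:nonzero}
Let $P\subsetneq I$ be ideals of $A$ with $P$ prime, and put $B=I/P$. Then $M=B/BA_{>0}$ is nonzero.
\end{Proposition}
\begin{proof}
Put $d=d(P)$. The ideal $B$ contains a regular element of $A/P$, so $\GK B=2d$ as a left module, by Theorem \ref{T:growth}.

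\emph{Step 1: a homogeneous Poisson ideal.} By Proposition \ref{P:support}(a), the components $Y_i$ of $V(P)$ are translates of rational subspaces $E_i$ of dimension at most $d$. The ideal $\mathfrak e_i\subset S$ of $E_i$ is generated by finitely many integral weights $\ell$. The ideal $\mathfrak y_i$ of $Y_i$ is generated by the corresponding functions $\ell-\ell(Y_i)$.

Let $\beta_1,\dots,\beta_h$ generate $P\cap\Gamma$. By the Nullstellensatz, there is $q$ such that
\begin{equation}\label{E:one}
\Big(\prod_i\mathfrak y_i\Big)^q\subset\sum_k\beta_kS.
\end{equation}
The set $E=\bigcup E_i$ is $W$-stable. So it is the zero set of finitely many homogeneous $\gamma_l\in\Gamma$ with integer coefficients. After replacing them by powers, we may assume that
\begin{equation}\label{E:two}
\gamma_l\in\Big(\prod_i\mathfrak e_i\Big)^q.
\end{equation}
Let $\fj\subset\mathcal A$ be the Poisson ideal generated by the $\gamma_l$. It is homogeneous, and $\dim\mathcal A/\fj\leq2d$ by Lemma \ref{L:poisson}. As an ideal, it is generated by finitely many iterated brackets of the $\gamma_l$ with homogeneous elements of $\mathcal A$.

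\emph{Step 2: spreading out.} Choose a finitely generated subring $R\subset\CC$ containing $1/n_0$, the masses and the numbers $\ell(Y_i)$. We take it large enough that the following are defined over $R$: generators of $P$ and $I$, the $\beta_k$, the relations \eqref{E:one} and \eqref{E:two}, and the iterated brackets generating $\fj$.

Put $P_R=P\cap A_R$, $I_R=I\cap A_R$, $B_R=I_R/P_R$ and $M_R=B_R/B_R(A_R)_{>0}$. Let $\fj_R\subset\mathcal A_R$ be the ideal generated by the chosen brackets. Give the finitely generated left $A_R$-modules $A_R/P_R$, $A_R/I_R$, $B_R$ and $M_R$ good filtrations. By generic freeness, after inverting one element of $R$ we may assume that their associated graded modules, and $\mathcal A_R/\fj_R$, are free over $R$ in each degree. Their Hilbert functions are then the same over every field to which $R$ maps.

There is a homomorphism from $R$ to the $p$-adic integers for some prime $p$ \cite{Cas}. We denote reduction to $\FF_p$ by a bar. It is enough to prove that $\bar M\neq0$.

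\emph{Step 3: the support of $\bar B$.} The polynomial $\sigma(\ell)=\ell^p-\ell$ is divisible by $\ell-c$ for every $c\in\FF_p$. By \eqref{E:one} and \eqref{E:two}, each $\sigma(\gamma_l)$ lies in $\sum_k\bar\beta_k\FF_p[\ft]$. Averaging over $W$ gives $\sigma(\gamma_l)\in\bar P$. By Lemma \ref{L:lift}, $\sigma(\bar\fj)\subset\bar P$.

Through $\sigma$, the bimodule $\bar B=\bar I/\bar P$ is thus a finite module over $\bar{\mathcal A}/\bar\fj$. Its support has dimension $\GK\bar B=2d$, while $\dim\bar{\mathcal A}/\bar\fj\leq2d$. So the support contains an irreducible component of $\Spec(\bar{\mathcal A}/\bar\fj)$. Since $\bar\fj$ is homogeneous, every such component contains the point given by the augmentation ideal $\bar{\mathcal A}_+$.

It follows that $\bar B/\bar B\sigma(\bar{\mathcal A}_+)$ is a nonzero finite-dimensional right $\bar A$-module, graded by $\chi$. A nonzero vector of lowest degree does not lie in the product of this module with $\bar A_{>0}$. Hence $\bar B\neq\bar B\bar A_{>0}$, that is, $\bar M\neq0$.
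\end{proof}

\begin{proof}[Proof of Theorem \ref{T:duflo}]
Let $P$ be a primitive ideal, and let $B=I/P$ be the smallest nonzero ideal of $A/P$, given by Corollary \ref{C:socle}. The left module $M=B/BA_{>0}$ is finitely generated, and it is nonzero by Proposition \ref{P:nonzero}. Let $L$ be a simple quotient of $M$.

We have $PL=0$. Since $B$ is idempotent, $IM=M$, and so $IL=L$. Every ideal strictly containing $P$ contains $I$. Hence $\Ann L=P$.

Write $B=\sum b_iA$ with finitely many $\chi$-homogeneous $b_i$. If $n$ exceeds all their degrees, then $B_n\subset BA_{>0}$. So the grading of $M$ is bounded above. Take the largest $n$ for which $M_n$ has nonzero image in $L$. This image is killed by $A_{>0}$, which proves (i).

For (ii), recall that category $\mathcal O$ consists of the finitely generated modules on which $A_{\geq0}$ acts locally finitely \cite{BLPW}. The vectors of $L$ killed by $A_{>0}$ form a module over $A_0/\sum_{n>0}A_{-n}A_n$. The associated graded algebra of the latter is a quotient of the coordinate ring of the fixed point scheme of $\chi$, so it is finite-dimensional. Thus $L$ is generated by a vector $v$ with $A_{>0}v=0$ and $\dim A_0v<\infty$. Since $\Gamma\subset A_0$, the module $L$ is Gelfand-Tsetlin by Proposition \ref{P:gt}.

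Each $A_n$ is a finitely generated right $A_0$-module, because the same is true in $\mathcal A$. So each $A_nv$ is finite-dimensional. Therefore $A_{\geq0}A_nv\subset\sum_{n\leq k\leq0}A_kv$ is finite-dimensional, and $L$ lies in category $\mathcal O$.
\end{proof}

We end by noting that, unlike Theorem \ref{T:main}, Theorem \ref{T:duflo} does not extend to all theories.

\begin{Remark}
Let $G=\CC^\times$ and $\bN=0$, and let $\chi$ be the identity character. Then $A=\CC[x]\rtimes\ZZ$ is simple and $A_1$ contains a unit, so $A$ has no nonzero highest weight module. Its Gelfand-Tsetlin modules still realize the zero ideal, as Theorem \ref{T:main} requires. For a theory that is neither good nor ugly, we do not know which primitive ideals are annihilators of simple highest weight modules.
\end{Remark}

\end{document}
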